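\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amsthm,bm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observ}{Observation}
\newcommand{\I}{\mathbb{I}}
\newcommand{\pf}{\noindent\textit{Proof:} }

\begin{document}

\title{Local quantumness and a sharp threshold for quantum discord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Quantum discord can be non-zero in the absence of entanglement,
and this has been attributed to local quantumness. We determine how much
discord local quantumness can produce. We prove that every separable
two-qubit state has discord at most $1/3$ of a bit, and that only one state,
up to local unitaries, reaches this value. The bound had been conjectured
from numerical searches. It follows that discord above $1/3$ certifies
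entanglement, and that shared entanglement raises the classical capacity of
an entanglement-breaking qubit channel by at most $1/3$ of a bit. We also
prove Gharibian's conjecture on the largest geometric discord of separable
two-qubit states.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in quantum information theory is which features of a
composite system require entanglement. For mixed states the answer is subtle.
Quantum discord \cite{OZ,HV}, the part of the mutual information that is lost
in the best local measurement, is non-zero for many states that have no
entanglement at all \cite{review}.

Agrawal, Sazim, Chakrabarty and Pati \cite{ASCP} argued that discord has two
sources. One is entanglement, or \emph{nonlocal quantumness}. The other is
local superposition, or \emph{local quantumness}. In their classification, a
two-qubit state has only local quantumness when it is separable and at least
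one of its two discords is non-zero. This statement is qualitative. It does
not say how much discord local quantumness can account for, or at what value
entanglement becomes unavoidable.

There is a numerical answer. Al-Qasimi and James \cite{AJ} mapped discord
against entanglement by sampling random states. The largest discord of a
separable state in their extremal family is $1/3$. The same state appears in
the numerical studies \cite{Galve,GPA}, and Bellomo, Plastino and Plastino
\cite{BPP} take it, on this evidence, as the most discordant separable state.
For Bell-diagonal states the claim can be checked with Luo's formula
\cite{Luo}. A general state, however, has nine parameters after local
unitaries are removed, and discord is neither convex nor concave and has no
known closed form. We know of no earlier proof for all separable states. The
general bounds are much weaker. Datta's bound \cite{Datta} allows one bit, and
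the subentropy bound on accessible information \cite{JRW} leads to
$1/(2\ln2)\approx0.72$.

Here we prove that the maximum is exactly $1/3$ and that the maximizer is
unique up to local unitaries. The proof is analytic. Its main new ingredient
is an inequality between the covariances of a separable state and the third
elementary symmetric function of its spectrum.

The paper is arranged as follows. Section II derives this inequality. Section
III bounds the entropies that enter the discord. Section IV proves the main
theorem and draws its consequences. Section V revisits the examples of
Ref.~\cite{ASCP}. Section VI settles the corresponding question for geometric
discord, and Section VII concludes.

\section{Quantum Covariance and Separability}

Let $\rho$ be a state of two qubits $X$ and $Y$, with Bloch vectors $\bm a$ and
$\bm b$ and correlation matrix $T_{ij}=\Tr(\rho\,\sigma_i\otimes\sigma_j)$. We
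write $e_2,e_3,e_4$ for the elementary symmetric functions of its eigenvalues,
so that $\det(\I+s\rho)=1+s+e_2s^2+e_3s^3+e_4s^4$. Put $v=1-|\bm b|^2$. If
$v=0$, then $\rho$ is a product state and has no discord. We therefore assume
$v>0$.

As in the theory of steering ellipsoids \cite{Jevtic}, write
$\rho=G\omega G$ with $G=\I\otimes(2\rho_Y)^{1/2}$. The state $\omega$ has a
maximally mixed $Y$ marginal, and it is separable whenever $\rho$ is. After
local unitaries on $\rho$ we have
\begin{equation}
\omega=\tfrac14(\I+M),\qquad
M=\bm c\cdot\bm\sigma\otimes\I+\sum_{i=1}^3t_i\,\sigma_i\otimes\sigma_i,
\qquad t_1\ge t_2\ge|t_3| .
\end{equation}
Thus $t_i$ is the covariance of $\sigma_i\otimes\I$ and $\I\otimes\sigma_i$ in
$\omega$. With $\{i,j,k\}=\{1,2,3\}$, we use the abbreviations
\begin{gather}
N=1-|\bm c|^2,\qquad h=N-|\bm t|^2,\qquad d=t_1t_2t_3,\nonumber\\
P=\sum_ic_i^2t_i^2,\qquad Q=\sum_it_j^2t_k^2,\qquad g_i=2c_i(t_i+t_jt_k).
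\end{gather}
Two combinations will be central,
\begin{equation}
u=1-|\bm a|^2-vt_1^2,\qquad r=\tfrac9{10}\,v\,(N-t_1^2+t_2^2+t_3^2).
\end{equation}
We shall see that $u$ is the average linear entropy of $X$ after a suitable
measurement on $Y$. Since $v$ and $4e_2$ are the linear entropies
$2(1-\Tr\varrho^2)$ of $Y$ and $XY$, Eq.~(\ref{id1}) below identifies $5r/9$ as
a linear-entropy analogue of the discord.

\begin{lemma}
For every two-qubit state with $v>0$,
\begin{align}
u+v&=4e_2+\tfrac59r,\label{id1}\\
256\det\omega&=h^2-8d-4P-4Q,\label{id2}\\
16e_3&=v\,(h-2d-\bm g\cdot\bm b).\label{id3}
\end{align}
\end{lemma}

\pf Let $\tilde A=(\sigma_2\otimes\sigma_2)A^T(\sigma_2\otimes\sigma_2)$. This
map changes the sign of each Pauli matrix and reverses products. Since
$G\tilde G=\sqrt v\,\I$, we have $\Tr\rho\tilde\rho=v\Tr\omega\tilde\omega$,
that is,
\[
1-|\bm a|^2-|\bm b|^2+\Tr T^TT=v(N+|\bm t|^2).
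\]
Insert this in $4e_2=\frac12(3-|\bm a|^2-|\bm b|^2-\Tr T^TT)$. The result is
$4e_2=1-|\bm a|^2+v-\frac v2(N+|\bm t|^2)$, which is Eq.~(\ref{id1}).

Next put $\Theta=|\bm c|^2+|\bm t|^2=1-h$. Multiplying out,
\[
M^2=\Theta\,\I+2\sum_ic_it_i\,\I\otimes\sigma_i
-2\sum_it_jt_k\,\sigma_i\otimes\sigma_i .
\]
Hence $\Tr M=0$, $\Tr M^2=4\Theta$, $\Tr M^3=-24d$ and
$\Tr M^4=4\Theta^2+16(P+Q)$. Newton's identities give
\[
\det(z\I-M)=z^4-2\Theta z^2+8dz+\Theta^2-4(P+Q),
\]
and $z=-1$ yields Eq.~(\ref{id2}). The ordering of the $t_i$ plays no role
here. By the Cayley--Hamilton theorem, the adjugate of $\I+M$ is
\[
\adj(\I+M)=(1-2\Theta-8d)\,\I-(1-2\Theta)M+M^2-M^3 .
\]
In its Pauli expansion, the coefficient of $\I$ is $h-2d$. The coefficient of
$\I\otimes\sigma_i$ is $g_i$, with $2c_it_i$ coming from $M^2$ and $2c_it_jt_k$
from $-M^3$. Finally, $e_3=\Tr\adj\rho=\Tr[\adj(\omega)\adj(G^2)]$, where
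$\adj\omega=\adj(\I+M)/64$ and
$\adj(G^2)=v\,\I\otimes(\I-\bm b\cdot\bm\sigma)$. This gives Eq.~(\ref{id3}).
\qed

\medskip
The next lemma contains everything that we need from separability.

\begin{lemma}
If $\rho$ is separable, then
\begin{equation}
0\le r\le v\le4e_2\qquad\text{and}\qquad r^2\le27e_3 .\label{key}
\end{equation}
Moreover, $r=1$ only if $\bm b=\bm c=0$ and $t_1=t_2=|t_3|=1/3$.
\end{lemma}

\pf We use three known consequences of separability.

(a) $\Tr\rho^2\le\Tr\rho_Y^2$ \cite{HHH}. This is the inequality $v\le4e_2$.

(b) The covariances obey $\sum_i|t_i|\le\sqrt N$ \cite{CMC}. To see this, write
$\omega$ as a mixture of pure product states with weights $p_n$ and unit Bloch
vectors $\bm\alpha_n,\bm\beta_n$. As $\sum_np_n\bm\beta_n=0$, we have
$t_i=\sum_np_n(\alpha_{ni}-c_i)\beta_{ni}$. Therefore
$\sum_i|t_i|\le\sum_np_n|\bm\alpha_n-\bm c|
\le(\sum_np_n|\bm\alpha_n-\bm c|^2)^{1/2}=\sqrt N$.

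(c) The partial transpose of $\omega$ is positive \cite{Peres}. Transposing $Y$
changes the sign of $t_2$. Applying Eq.~(\ref{id2}) to both matrices gives, as
in Ref.~\cite{Jevtic},
\begin{equation}
h^2\ge4P+4Q+8|d| .\label{ppt}
\end{equation}

If $N=0$, then $\bm t=0$ and $r=0$, and we are done. Otherwise put
$\ell_i=|t_i|/\sqrt N$, and let $L_1,L_2,L_3$ be the elementary symmetric
functions of the $\ell_i$. By (b) we have $L_1\le1$, so $\ell_2\le1/2$ and
$\ell_3\le1/3$. Now
\begin{equation}
r=\tfrac9{10}vN\Delta,\qquad
\Delta=1-\ell_1^2+\ell_2^2+\ell_3^2,\qquad
0\le\Delta\le1+\ell_3^2\le\tfrac{10}9 .\label{Delta}
\end{equation}
This proves $0\le r\le v$ and the statement about $r=1$.

It remains to bound $e_3$. Put $\epsilon=h-2|d|$, and define $\gamma\ge0$ by
$\gamma^2=4P+4(1-N)(Q+2|d|)$. Then
$|\bm g|^2=4\sum_ic_i^2(t_i^2+2d+t_j^2t_k^2)\le\gamma^2$, so Eq.~(\ref{id3})
gives
\begin{equation}
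16e_3\ge v(\epsilon-\gamma|\bm b|).\label{e3a}
\end{equation}
Since $N\le1$ and $1-|\bm\ell|^2\ge2L_2\ge2L_3$, we have
\[
\epsilon=N(1-|\bm\ell|^2)-2N^{3/2}L_3\ge N^{3/2}(1-|\bm\ell|^2-2L_3)\ge0 .
\]
Using Eq.~(\ref{ppt}), and then $N\le1$ again,
\begin{align*}
\tfrac14(\epsilon^2-\gamma^2)&\ge NQ+|d|(N+|\bm t|^2)+d^2\\
&\ge N^3\big[L_2^2-2L_1L_3+L_3(1+L_1^2-2L_2)+L_3^2\big]\\
&=N^3\big[(L_2-L_3)^2+L_3(1-L_1)^2\big].
\end{align*}
So the numbers $m_\pm=\frac12(\epsilon\pm\sqrt{\epsilon^2-\gamma^2})$ are real
and non-negative, and
\begin{equation}
2m_+\ge N^{3/2}\big[1-|\bm\ell|^2+2(L_2-2L_3)\big].\label{mplus}
\end{equation}
The ordering of the $\ell_i$, with $\ell_2\le1/2$ and $\ell_3\le1/3$, gives
\[
L_2-2L_3=\ell_1\ell_2+\ell_3\big[\ell_1(1-2\ell_2)+\ell_2\big]
\ge\ell_2^2+2\ell_3\ell_2(1-\ell_2)
\ge\ell_2^2+2\ell_3^2(1-\ell_3)\ge\ell_2^2+\tfrac43\ell_3^2 .
\]
The bracket in Eq.~(\ref{mplus}) is therefore at least
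$\Delta+\frac23\ell_3^2$. This in turn is at least $\frac{24}{25}\Delta^2$. For
$\Delta\le1$ that is clear. For $1\le\Delta\le10/9$ it follows from
$\ell_3^2\ge\Delta-1$ and
\[
\Delta+\tfrac23(\Delta-1)-\tfrac{24}{25}\Delta^2
=\tfrac1{75}(10-9\Delta)(8\Delta-5)\ge0 .
\]
Hence $m_+\ge\frac{12}{25}N^2\Delta^2$. Finally,
$\epsilon-\gamma|\bm b|-vm_+=(\sqrt{m_-}-|\bm b|\sqrt{m_+})^2\ge0$. With
Eqs.~(\ref{Delta}) and (\ref{e3a}), we obtain
$16e_3\ge v^2m_+\ge\frac{12}{25}(vN\Delta)^2=\frac{16}{27}r^2$. \qed

\section{Quantum Discord and Entropy}

Let $H$ be the von Neumann entropy in bits, and let $\log$ denote $\log_2$. The
discord for a measurement on $Y$ is
\begin{equation}
\delta(X:Y)=H(\rho_Y)-H(\rho)+\min_{\{\pi_j\}}\sum_jp_jH(\rho_{X|j}).
\end{equation}
The minimum runs over rank-one projective measurements, $p_j$ is the
probability of the outcome $j$, and $\rho_{X|j}$ is the resulting state of $X$.
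Exchanging the qubits defines $\delta(Y:X)$.

We shall express entropies through symmetric functions, following Fannes
\cite{Fannes} and Jozsa and Mitchison \cite{JM}. An integration by parts shows
that $-\lambda\ln\lambda=\int_0^\infty[\ln(1+\lambda s)-\lambda\ln(1+s)]s^{-2}ds$.
For $y,z\ge0$, define
\begin{equation}
\Psi(y,z)=\int_0^\infty\log\frac{1+s+ys^2+zs^3}{1+s}\,\frac{ds}{s^2}.
\end{equation}
Summing over the eigenvalues and dropping $e_4\ge0$ gives
\begin{equation}
H(\rho)\ge\Psi(e_2,e_3),\label{HPsi}
\end{equation}
with equality when the rank is at most three. The function $\Psi$ increases in
$z$, and its derivative
\begin{equation}
\partial_y\Psi(y,z)=\frac1{\ln2}\int_0^\infty\frac{ds}{1+s+ys^2+zs^3}\label{der}
\end{equation}
decreases in both $y$ and $z$.

A qubit with Bloch vector $\bm n$ has entropy $f(1-|\bm n|^2)$, where
$f(x)=\Psi(x/4,0)$. By Eq.~(\ref{der}), $f$ is concave, with $f'(8/9)=3/4$ and
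$f'(1)=1/(2\ln2)$. Also $f(8/9)=\log3-2/3$ and $f(1)=1$. The tangents at these
two points give
\begin{equation}
f(x)\le\log3-\frac43+\frac34x,\qquad f(x)\le1-\frac{1-x}{2\ln2}.\label{tang}
\end{equation}

To bound the discord from above, one measurement is enough. We take the one
that Osborne and Verstraete \cite{OV} found to be optimal for the linear
entropy. It was applied to discord in Refs.~\cite{Yu,Ma}, and the next lemma is
essentially contained in those works.

\begin{lemma}
We have $0\le u\le1$ and $\delta(X:Y)\le f(u)+f(v)-H(\rho)$.
\end{lemma}

\pf The line through $\bm b$ along the first axis $\hat{\bm x}$ meets the Bloch
sphere at two points $\bm n_\pm=\bm b+\zeta_\pm\hat{\bm x}$. Choose
probabilities $p_\pm$ with $\sum p_\pm\zeta_\pm=0$. Then $|\bm n_\pm|=1$ implies
$\sum p_\pm\zeta_\pm^2=v$. The positive operators
\[
\pi_\pm=\tfrac12p_\pm\,\rho_Y^{-1/2}(\I+\bm n_\pm\cdot\bm\sigma)\rho_Y^{-1/2}
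\]
have rank one and sum to $\I$, so they are orthogonal projectors. We have
$\Tr_Y(\rho\,\pi_\pm)=p_\pm\Tr_Y[\omega(\I+\bm n_\pm\cdot\bm\sigma)]$. The outcomes
therefore occur with probabilities $p_\pm$ and leave $X$ with Bloch vectors
$\bm a_\pm=\bm a+\zeta_\pm t_1\hat{\bm x}$. Thus $\sum p_\pm(1-|\bm a_\pm|^2)=u$,
and the claim follows from the concavity of $f$. \qed

\medskip
We also need a lower bound on $\Psi$. Consider the spectra
$(q,\frac{1-q}2,\frac{1-q}2)$ with $0\le q\le1/3$, which are familiar from the
comparison of entropy with purity \cite{HT}. Their symmetric functions are
\[
y_q=\tfrac14(1-q)(1+3q),\qquad z_q=\tfrac14q(1-q)^2 .
\]
Both increase strictly with $q$, the first from $1/4$ to $1/3$ and the second
from $0$ to $1/27$. Let
\[
\theta=\frac1{2\ln2}-\frac13>0 .
\]

\begin{lemma}
For $0\le q\le1/3$,
\[
\Psi(y_q,z_q)-3y_q\ge\log3-1-\theta\big(1-\sqrt{27z_q}\big),
\]
with equality only at $q=1/3$.
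\end{lemma}

\pf Put $w=\sqrt{3q}$, $\xi=(1-w^2)/2$ and $\phi(x)=x\ln x-x+1$. Then
\[
\Psi(y_q,z_q)=\log3-\frac{\phi(w^2)+2\phi(1+\xi)}{3\ln2},\qquad
3y_q=1-\xi^2,\qquad 1-\sqrt{27z_q}=\tfrac12(1-w)^2(2+w).
\]
Equality holds at $w=1$. For $0\le w<1$ we must show that
\[
\phi(w^2)+2\phi(1+\xi)<3\xi^2\ln2+\frac{3-2\ln2}4(1-w)^2(2+w).
\]
Since $0\le\xi\le1/2$, the alternating Taylor series gives
$2\phi(1+\xi)\le\xi^2-\xi^3/3+\xi^4/6\le\xi^2-\xi^3/4$. It is thus enough to
prove
\begin{equation}
F(w):=\frac{\phi(w^2)}{(1-w)^2}
<\frac{3\ln2-1}4(1+w)^2+\frac{3-2\ln2}4(2+w)+\frac{(1+w)^3(1-w)}{32}.
\label{onevar}
\end{equation}
The second derivative of $\phi(w^2)$ is $4+4\ln w$. Taylor's formula at $w=1$
gives
\[
F(w)=4\int_0^1(1-s)\big[1+\ln(1-s+sw)\big]ds,
\]
so $F$ is concave. Its tangent at $w=1/4$, together with
$0.6931<\ln2<0.6932$, yields
\[
F(w)\le\frac{15+20\ln2}{27}+\frac{120-128\ln2}{27}\,w\le1.070+1.159\,w .
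\]
On the other hand, $(1+w)^3(1-w)=1+2w-2w^3-w^4\ge1+2w-3w^2$. The right side of
Eq.~(\ref{onevar}) is therefore at least
\[
\Big(\frac{41}{32}-\frac{\ln2}4\Big)+\Big(\frac5{16}+\ln2\Big)w
+\Big(\frac{3\ln2}4-\frac{11}{32}\Big)w^2\ge1.107+1.005\,w+0.176\,w^2 .
\]
The difference of the two bounds is $0.037-0.154\,w+0.176\,w^2$. It is positive,
because $0.154^2<0.024<4\times0.037\times0.176$. \qed

\medskip
These spectra control the general case. From now on, put
$\bar e_2=\max\{e_2,1/4\}$.

\begin{lemma}
If $\rho$ is separable and $e_2\le1/3$, then
\[
\Psi(\bar e_2,e_3)-3\bar e_2\ge\log3-1-\theta(1-r),
\]
and the inequality is strict unless $r=1$.
\end{lemma}

\pf Choose $q$ with $z_q=\min\{e_3,1/27\}$. We first show that
$\bar e_2\le y_q$. This is clear if $e_2\le1/4$. Otherwise $e_2=y_{q'}$ for some
$q'\le1/3$. The largest eigenvalue $\lambda$ of $\rho$ satisfies
$\lambda\ge\Tr\rho^2=1-2e_2\ge q'$. Its characteristic equation can be written as
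\[
e_3-z_{q'}=(\lambda-q')\Big(\lambda-\frac{1-q'}2\Big)^2+\frac{e_4}\lambda .
\]
Hence $e_3\ge z_{q'}$, so $q\ge q'$ and $e_2\le y_q$.

For $y\ge1/4$, Eq.~(\ref{der}) gives $\partial_y\Psi\le2/\ln2<3$. So $\Psi-3y$
decreases in $y$ there, and it increases in $z$. It follows that
\[
\Psi(\bar e_2,e_3)-3\bar e_2\ge\Psi(y_q,z_q)-3y_q .
\]
Lemma 2 gives $r\le\sqrt{27z_q}$, and Lemma 4 then gives the claim. Equality
requires both $q=1/3$ and $r=\sqrt{27z_q}$, that is, $r=1$. \qed

\section{Quantumness -- the threshold between local and nonlocal}

\subsection{Local Quantumness}

Let $\psi$ run over the six eigenstates of the Pauli matrices, and define the
separable state
\begin{equation}
\rho_*=\frac16\sum_\psi|\psi\psi\rangle\langle\psi\psi|
=\frac14\Big(\I+\frac13\sum_i\sigma_i\otimes\sigma_i\Big).\label{star}
\end{equation}
It is the normalized projector onto the symmetric subspace.

\begin{theorem}
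Every separable two-qubit state satisfies
\[
\delta(X:Y)\le\tfrac13\qquad\text{and}\qquad\delta(Y:X)\le\tfrac13 .
\]
Equality holds in either inequality if and only if the state is $\rho_*$ up to
local unitaries.
\end{theorem}

\pf By symmetry it is enough to treat $\delta=\delta(X:Y)$, and we may assume
$v>0$. Put $\bar v=v+4(\bar e_2-e_2)$. Lemmas 1 and 2 give
\[
u+\bar v=4\bar e_2+\tfrac59r,\qquad r\le\bar v\le1,
\]
where $\bar v\le1$ uses $v\le4e_2$. Apply the first tangent in Eq.~(\ref{tang})
to $u$ and the second to $\bar v$. Since $3/4>1/(2\ln2)$ and
$1-\bar v\le1-r$, we find
\begin{align}
f(u)+f(\bar v)&\le\log3-\frac{13}{12}+3\bar e_2+\frac5{12}r
+\Big(\frac34-\frac1{2\ln2}\Big)(1-\bar v)\nonumber\\
&\le\log3-\frac23+3\bar e_2-\theta(1-r).\label{sum}
\end{align}

Suppose first that $e_2>1/3$, so that $\bar e_2=e_2$ and $\bar v=v$. Jensen's
inequality gives $H(\rho)\ge-\log\Tr\rho^2=-\log(1-2e_2)$. The function
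$-\log(1-2y)-3y$ increases strictly for $y\ge1/3$, and it equals $\log3-1$ at
$y=1/3$. Hence $H(\rho)-3e_2>\log3-1$. Lemma 3 and Eq.~(\ref{sum}) now give
$\delta<1/3$.

Suppose next that $e_2\le1/3$. Since $v/4\le e_2$, Eq.~(\ref{der}) gives
$\partial_y\Psi(v/4+\tau,0)\ge\partial_y\Psi(e_2+\tau,e_3)$ for $\tau\ge0$.
Integrating over $0\le\tau\le\bar e_2-e_2$, we get
$f(\bar v)-f(v)\ge\Psi(\bar e_2,e_3)-\Psi(e_2,e_3)$. With Lemma 3 and
Eq.~(\ref{HPsi}), this shows that
\begin{equation}
\delta\le f(u)+f(\bar v)-\Psi(\bar e_2,e_3).\label{shift}
\end{equation}
Now insert Eq.~(\ref{sum}) and Lemma 5. The terms $3\bar e_2$ and $\theta(1-r)$
cancel, and we are left with
\[
\delta\le\big(\log3-\tfrac23\big)-(\log3-1)=\tfrac13 .
\]

Equality requires $r=1$. By Lemma 2 we then have $\bm b=\bm c=0$, $\rho=\omega$
and $t_1=t_2=|t_3|=1/3$. Every rank-one outcome on $Y$ leaves $X$ with a Bloch
vector of length $1/3$, so $\delta=1+f(8/9)-H(\rho)$. For $t_3=-1/3$ the
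spectrum is $(\frac12,\frac16,\frac16,\frac16)$, and
$\delta=\frac12\log3-\frac23<\frac13$. For $t_3=1/3$ the state is $\rho_*$, with
$H(\rho_*)=\log3$ and $\delta=1/3$. \qed

\medskip
The theorem also holds when the discord is minimized over all generalized
measurements. That minimum can only be smaller. For $\rho_*$ it is unchanged,
since no outcome leaves $X$ with a Bloch vector longer than $1/3$.

\subsubsection{Noise that breaks entanglement}

A channel $\mathcal N$ is entanglement breaking if every state
$(\mathcal N\otimes\mathrm{id})(\psi)$ is separable. Shared entanglement can
still raise its classical capacity, from $C$ to $C_E$. Theorem 1 fixes the
largest possible gain.

\begin{observ}
Every entanglement-breaking channel from a qubit to a qubit satisfies
$C_E-C\le1/3$. Equality holds if and only if the channel is, up to unitaries at
the input and output, the universal NOT gate $\varrho\mapsto(2\I-\varrho)/3$ of
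Ref.~\cite{BHW}.
\end{observ}

\pf The capacity $C_E$ is the largest mutual information of a state
$\rho=(\mathcal N\otimes\mathrm{id})(\psi)$, with $\psi$ a pure two-qubit state
\cite{BSST}. For an entanglement-breaking channel, $C$ is the largest Holevo
quantity of an output ensemble \cite{Shor}. Take the optimal $\psi$. A
measurement on $Y$ prepares an input ensemble, and for the best measurement the
output Holevo quantity is $C_E-\delta(X:Y)$. Thus
$C_E-C\le\delta(X:Y)\le1/3$.

Equality forces $\rho=\rho_*$ up to local unitaries. Then $\psi$ is maximally
entangled, and $\rho$ determines the channel. The universal NOT gate maps the
singlet to $\rho_*$, so it has $C_E\ge2-\log3$. Its outputs have Bloch vectors of
length at most $1/3$, so $C\le1-f(8/9)=\frac53-\log3$. It therefore attains the
bound. \qed

\subsection{Nonlocal Quantumness}

A non-zero discord does not imply entanglement. A large discord does, as an
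immediate consequence of Theorem 1.

\begin{observ}
A two-qubit state has nonlocal quantumness whenever one of its discords exceeds
$1/3$. No smaller constant has this property.
\end{observ}

In the classification of Ref.~\cite{ASCP}, the states with only local
quantumness therefore have their discord vector
$\vec\delta=\{\delta(X:Y),\delta(Y:X)\}$ in the square $[0,1/3]^2$. They touch
its two outer edges only at the corner $\{1/3,1/3\}$.

\section{Simple Examples}

\subsection{Mixtures of Two Product States}

Local superposition is illustrated in Ref.~\cite{ASCP} by mixtures of two pure
product states. These have $e_3=0$ and $e_2\le1/4$. Lemma 2 gives $r=0$, so
$u+\bar v=1$, and Eq.~(\ref{shift}) becomes
\[
\delta(X:Y)\le f(u)+f(1-u)-1\le2f(1/2)-1\approx0.2018 .
\]
This agrees with the value reported in Ref.~\cite{BPP} for the state
\begin{equation}
\rho_0=\tfrac12\big(|00\rangle\langle00|+|1+\rangle\langle1+|\big),\qquad
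|+\rangle=\tfrac1{\sqrt2}(|0\rangle+|1\rangle).\label{rho0}
\end{equation}
Such mixtures thus reach only about three fifths of the maximum.

\subsection{Werner and Generalized Werner States}

Let $\rho_{\rm w}=(1-p)\I/4+p|\Phi^+\rangle\langle\Phi^+|$, where
$|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$. This state is separable exactly
for $-1/3\le p\le1/3$, and its discord is $1+f(1-p^2)-H(\rho_{\rm w})$. At the
edge of entanglement, $p=1/3$, the discord is only
$\frac12\log3-\frac23\approx0.126$. So the condition in Observation 2 is
sufficient but not necessary. At the other end, $p=-1/3$, the state is $\rho_*$
up to a local unitary. As $p$ goes from $0$ to $-1/3$, the discord takes every
value in $[0,1/3]$. This interval is therefore exactly the range of discord
that local quantumness can produce.

Ref.~\cite{ASCP} also considers a generalized Werner state, in which
$|\Phi^+\rangle$ is replaced by a multiple of
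$|+\rangle_n|+\rangle_n+k|-\rangle_n|-\rangle_n$. The vectors $|\pm\rangle_n$ are
orthonormal, so a change of $n$ is a local unitary. The minimized discord is
then independent of $n$, and it vanishes at $k=0$. The dependence on $n$
reported there cannot be a property of the minimized discord, and we have made
no use of it.

\section{Geometric Discord: A comparison with the entropic measure}

The normalized geometric discord is $D_G=2\min_\chi\Tr(\rho-\chi)^2$, where
$\chi$ runs over the states with $\delta(X:Y)=0$. For two qubits \cite{DVB},
\begin{equation}
D_G=\tfrac12(s_2^2+s_3^2),
\end{equation}
where $s_1\ge s_2\ge s_3$ are the singular values of the $3\times4$ matrix
$R=(\bm b\;\;T^T)$.

Gharibian \cite{Gharibian} showed that the maximum over separable states of rank
two is $1/4$, attained by $\rho_0$ of Eq.~(\ref{rho0}). He conjectured that no
separable state of higher rank reaches this value. Rana and Parashar \cite{RP}
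proved this for the special family known as $X$ states and left the general
case open. (The bound $1/4$ of Ref.~\cite{LH} concerns the unnormalized quantity
$D_G/2$.) A trace-norm estimate, similar to step (b) of Lemma 2, settles the
question.

\begin{theorem}
Every separable two-qubit state has $D_G\le1/4$, and the inequality is strict if
the rank exceeds two.
\end{theorem}

\pf Write $\rho$ as a mixture of pure product states, with weights $p_n>0$ and
unit Bloch vectors $\bm\alpha_n,\bm\beta_n$. Then
$R=\sum_np_n\bm\beta_n\bm A_n^T$, where $\bm A_n=(1,\bm\alpha_n)$ has length
$\sqrt2$. The triangle inequality for the trace norm gives
$s_1+s_2+s_3\le\sqrt2$. Therefore
\[
2D_G=s_2^2+s_3^2\le s_2(s_1+s_3)\le\tfrac14(s_1+s_2+s_3)^2\le\tfrac12 .
\]
Equality requires $s_2=s_1+s_3$ and $s_1+s_2+s_3=\sqrt2$, so $R$ has rank two.
Let $W$ be the rank-two partial isometry in its polar decomposition. Then
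\[
\sqrt2=\Tr W^TR=\sum_np_n\,\bm\beta_n\cdot W\bm A_n ,
\]
and each scalar product is at most $\sqrt2$. Hence every $\bm A_n$ lies in the
plane $(\ker W)^\perp$, and $\bm\beta_n=W\bm A_n/\sqrt2$. The vectors
$\bm\alpha_n$ then lie on one line, which meets the unit sphere at most twice.
Since $\bm\alpha_n$ determines $\bm\beta_n$, the state is a mixture of at most two
pure states. \qed

\medskip
The two measures thus select different extremal states. The state $\rho_*$ has
$\delta=1/3$ but only $D_G=1/9$, while $\rho_0$ has $D_G=1/4$ but only
$\delta\approx0.2018$.

\section{Conclusion}

We have turned the distinction between local and nonlocal quantumness into a
sharp bound. Without entanglement, two qubits carry at most one third of a bit
of discord, and only the uniform mixture on the symmetric subspace, up to local
unitaries, carries that much. The same constant is the largest gain from
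entanglement assistance for an entanglement-breaking qubit channel. For the
normalized geometric discord the threshold is $1/4$.

Our proofs use the fact that both systems are qubits, and we have not determined
the thresholds in higher dimensions. For entangled two-qubit states, the
numerical boundary in Ref.~\cite{AJ} suggests that discord never exceeds the
entanglement of formation by more than $1/3$. Theorem 1 proves this at zero
entanglement. We leave the general case open.

\end{document}
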